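\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{fthm}{\begin{mdframed}\begin{thm}}{\end{thm}\end{mdframed}}

\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\vX}{\mathfrak X}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
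\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[$L_\infty$-actions and arbitrary morphisms]{$L_\infty$-actions and arbitrary morphisms of Lie $n$-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brahic and Zambon identified the $L_\infty$-actions of a Lie $n$-algebroid $A$ with certain fibrewise surjective morphisms of $Q$-manifolds onto $A[1]$, the semi-direct products. We show that, up to homotopy, \emph{every} morphism into $A[1]$ is the semi-direct product of an action on a finite-dimensional graded manifold. The resulting correspondence between actions and arbitrary morphisms is an equivalence of $\infty$-categories.

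We also show that gauge classes of actions on a $Q$-manifold classify all fibrations whose fibre has its homotopy type, and that they are Morita invariant under a sharp connectivity hypothesis.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An infinitesimal action can be traded for a morphism. For instance, an action of a Lie algebra $\g$ is recorded by the projection of its transformation Lie algebroid onto $\g$. The morphisms that arise in this way are fibrewise surjective. Yet several classical constructions produce an action from a morphism that is far from surjective:
\begin{enumerate}
\item A subalgebra $\h\subset\g$ gives an action of $\g$ on the local homogeneous space $G/H$.
\item A closed $k$-form on a manifold $X$ is a morphism $T[1]X\to\RR[k]$. It gives a principal $\RR[k-1]$-bundle, and so an action of $\RR[k-1]$.
\item The zero subalgebroid of a Lie algebroid $A$ gives the action of $A$ on a local Lie groupoid integrating it.
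\end{enumerate}
We show that every morphism of Lie $n$-algebroids gives an action, and that the action determines the morphism up to quasi-isomorphism.

\subsection*{The main construction}
Let $A\to M$ be a Lie $n$-algebroid and $\cM$ an N-manifold with body $M$. The main theorem of Brahic and Zambon \cite[Thm.~2.13]{BZ} matches the $L_\infty$-actions of $A$ on $\cM$ with the homological vector fields on $A[1]\times_M\cM$ that project to $A[1]$. We write $A\ltimes\cM$ for the resulting $Q$-manifold. The morphisms $\cN\to A[1]$ reached by that theorem cover the identity and are fibrewise surjective.

We remove both restrictions. For this, $A$ has to act on N-manifolds whose body merely maps to $M$. A \emph{transversal} for such an action is a closed submanifold $N$ of the body that is transverse to the anchor of $A\ltimes\cM$. A \emph{weak equivalence} is a morphism of actions that preserves $N$ and induces quasi-isomorphisms $T_x\cM\to T_x\cM'$ of tangent complexes for $x\in N$. Our main result, Thm.~\ref{thm:main}, contains the following.

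\begin{thmA}
For every manifold $N$, restricting the semi-direct product to $N$ gives a bijection between
\begin{enumerate}
\item $L_\infty$-actions of $A$ with transversal $N$, up to weak equivalence;
\item arbitrary morphisms $\cN\to A[1]$ from $Q$-manifolds with body $N$, up to quasi-isomorphism.
\end{enumerate}
It comes from an equivalence of $\infty$-categories. Moreover, every morphism $\cN\to A[1]$ factors functorially as
$$\cN\hookrightarrow A\ltimes\cM\to A[1],$$
where $\cM$ is finite-dimensional and $\cN$ is a deformation retract of $A\ltimes\cM$.
\end{thmA}

When $N$ and the body of $\cM$ both equal $M$, the passage from (1) to (2) is that of \cite{BZ}. The inverse passage rests on a finite-dimensional path space for $A[1]$, which we obtain from the flow of a single vector field.

Our second result (Thms.~\ref{thm:class} and \ref{thm:inv}) keeps the $Q$-manifold $\cM$ fixed. It removes the requirement that the fibre be $\cM$ itself.

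\begin{thmB}
Let $\cM$ be a $Q$-manifold over $M$. The semi-direct product gives a bijection between
\begin{enumerate}
\item gauge classes of $L_\infty$-actions of $A$ on $\cM$ compatible with $Q_\cM$;
\item fibrations $\cN\to A[1]$ together with a homotopy equivalence from $\cM$ to the fibre, up to fibre homotopy equivalence.
\end{enumerate}
This set is invariant under quasi-isomorphisms of $A$ and homotopy equivalences of $\cM$. It is also invariant under pull-back of $\cM$ along surjective submersions with homologically $(\deg\cM)$-connected fibres.
\end{thmB}

Neither theorem has a constant rank hypothesis, and the map to $M$ need not be a submersion.

\subsection*{Classes of examples}
In \S\ref{sec:ex} we compute the actions attached to Lie algebra morphisms and to cocycles, and apply Theorem B to exact Courant algebroids. In \S\ref{sec:sharp} we show that the theorems are optimal in three respects:
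\begin{itemize}
\item[a)] The body must in general be enlarged. We determine exactly when this can be avoided, and hence which morphisms the theorem of \cite{BZ} reaches up to quasi-isomorphism.
\item[b)] The action in Theorem A cannot in general be chosen complete.
\item[c)] The connectivity in Theorem B cannot be lowered.
\end{itemize}

\medskip
\noindent{\bf Comparison with the literature}:
Strict bijections between actions and homological vector fields are due to Mehta--Zambon \cite{MZ}, Brahic--Zambon \cite{BZ} and, in the greatest generality, Vitagliano \cite[Cor.~4.14]{Vit}. The version along a map was announced in \cite{BZ} and is a case of Vitagliano's result in another language. We prove it for completeness (Prop.~\ref{prop:strict}) and do not claim it. All these results concern fibrewise surjective morphisms only.

Theorem A is an infinitesimal analogue of the equivalence between $G$-spaces and spaces over $BG$ \cite{DDK}, and the step from a path space to a factorization is Brown's \cite{Brown}. Factorizations are known in several neighbouring settings. Nuiten \cite{Nui} and Pi\v{s}talo \cite{Pis} work algebraically and allow infinite rank. Jiang \cite{Jiang} treats transitive $L_\infty$-algebroids over a fixed dg manifold. Rogers \cite{Rog} treats Lie $n$-algebras of finite type, but his fibrations need not be onto in degree zero, so they need not be semi-direct products. Behrend--Liao--Xu \cite{BLX} construct finite-dimensional path spaces for dg manifolds with the opposite grading. For $n=1$ a path space can also be obtained from a local Lie groupoid, and homotopy fibres of Lie algebroid morphisms appear in \cite{Lack}. Our vector field is modelled on the sprays used for local integration \cite{CMS}.

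Theorem B follows the pattern of the theorems of Dold \cite{Dold} and Stasheff \cite{Sta} on fibre spaces. When all bodies are points, classifications of this kind are due to Schlessinger--Stasheff \cite{SS} and Lazarev \cite{Laz}. Gauge equivalence of actions is discussed in \cite[\S5]{MZ}. Order by order constructions like ours are used for singular foliations in \cite{LLS,Louis}, and homotopy transfer over a fixed base is in \cite{PS}. Morita invariance is known for the cohomology \cite{Cr} and the deformation cohomology \cite{SV} of Lie algebroids. We use the former to prove it for actions.

\part{The main construction}

After setting up actions along a map in \S\ref{sec:actions}, we prove Theorem A in \S\ref{sec:main} and Theorem B in \S\ref{sec:class}.

\section{$L_\infty$-actions along a map}\label{sec:actions}

Manifolds are Hausdorff and second countable, and N-manifolds have finitely many coordinates. A \emph{$Q$-manifold} is an N-manifold $\cN$ with a homological vector field. We write $|\cN|$ for its body, $C(\cN)$ for its functions, and $\deg\cN$ for the top degree of a coordinate. One can always write $\cN\cong E[1]$ for a Lie $n$-algebroid $E=E_0\oplus E_{-1}\oplus\cdots$, for some $n$ \cite{BP}.

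For $x\in|\cN|$, let $\m_x$ be the ideal of functions vanishing at $x$. The \emph{tangent complex} $T_x\cN$ is the dual of $(\m_x/\m_x^2,Q)$. Up to signs it is
$$\cdots\xrightarrow{l_1}E_{-1,x}\xrightarrow{l_1}E_{0,x}\xrightarrow{\rho}T_x|\cN|,$$
with the last term in degree $0$. A $Q$-morphism $\phi$ is
\begin{itemize}
\item \emph{\'etale at $x$} if $T_x\phi$ is a quasi-isomorphism, and \emph{\'etale} if this holds for all $x$;
\item a \emph{quasi-isomorphism} if it is \'etale and a diffeomorphism on bodies;
\item a \emph{fibration} if every $T_x\phi$ is onto in all negative degrees.
\end{itemize}

A \emph{homotopy} is a $Q$-morphism $h\colon\cL\times T[1]\RR\to\cN$. We write $\tau$ for the coordinate on $\RR$ and $h_0,h_1\colon\cL\to\cN$ for the ends. Homotopies can be reparametrized and concatenated, so they define an equivalence relation and a notion of \emph{homotopy equivalence}. The same holds for homotopies over a fixed $Q$-manifold, and for homotopies that are constant on the body.

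Fix a Lie $n$-algebroid $A\to M$, and put
$$\cA=A[1],\qquad C=C(\cA)=\textstyle\bigoplus_{p\ge0}C^p,\qquad R=C^0=C^\infty(M).$$
We use the shifted conventions of \cite{BZ}. Thus $\Gamma(A[1])$ carries the derived brackets $\{\cdots\}$ of the homological vector field $Q_A$, with empty bracket zero. For vector fields we put $\{Y,Y'\}=(-1)^{|Y|}[Y,Y']$.

\begin{defi}\label{def:action}
Let $\cM$ be an N-manifold and $\mu\colon|\cM|\to M$ a smooth map. An \emph{$L_\infty$-action of $A$ on $\cM$ along $\mu$} is a family of graded symmetric $R$-multilinear maps $F_k\colon\Gamma(A[1])^{\times k}\to\vX(\cM)$ of degree $1$, for $k\ge0$, such that:
\begin{itemize}
\item[i)] $F$ is a curved $L_\infty[1]$-morphism, that is, for all $k\geq 0$ and $s_1,\dots,s_k$,
\begin{equation}\label{eq:linfty}
\sum_{I\sqcup J=\{1,\dots,k\}}\epsilon(I,J)\Bigl(F(\{s_I\},s_J)-\tfrac12\{F(s_I),F(s_J)\}\Bigr)=0,
\end{equation}
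where $\epsilon(I,J)$ is the Koszul sign;
\item[ii)] $F_0(\mu^*f)=0$ and $F_1(a)(\mu^*f)=\mu^*(\rho(a)f)$ for $f\in R$ and $a\in\Gamma(A_0)$.
\end{itemize}
\end{defi}

For $\mu=\id$ this is \cite[Def.~1.1]{BZ}. For any $\mu$, the fibre product $\cA\times_M\cM$ is an N-manifold with body $|\cM|$ and functions $C\otimes_RC(\cM)$.

\begin{prop}\label{prop:strict}
Actions of $A$ on $\cM$ along $\mu$ correspond bijectively to homological vector fields $D$ on $\cA\times_M\cM$ that project to $Q_A$.
\end{prop}

\begin{proof}
Put $B=C(\cM)$, and let $\varepsilon\colon C\otimes_RB\to B$ be the quotient by $C^{>0}$. For a vector field $Y$ on $\cA\times_M\cM$ and $I=\{i_1<\dots<i_l\}$, put
$$Y_I=[\cdots[Y,\iota_{s_{i_1}}],\dots,\iota_{s_{i_l}}].$$
The contractions $\iota_s$ annihilate $B$, so the maps $\varepsilon Y_I|_B$ are, up to sign, the Taylor coefficients of $Y|_B$. Taking these coefficients identifies degree one derivations $B\to C\otimes_RB$ with multilinear families $(F_k)$. Such a derivation combines with $Q_A$ into a vector field $D$ exactly when the two agree on $R$. By degree, this is condition ii). In that case $F(s_I)=\varepsilon D_I|_B$.

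We have
$$\varepsilon D_I=F(s_I)\,\varepsilon+\varepsilon\,\iota_{\{s_I\}}.$$
Indeed, both sides are derivations along $\varepsilon$. They agree on $B$, and they agree on $\Gamma(A[1]^*)$ by the definition of the derived brackets. Graded symmetry gives $\varepsilon\,\iota_{\{s_I\}}D_J|_B=(-1)^{|s_I|}F(\{s_I\},s_J)$. By the Leibniz rule for commutators,
\begin{align*}
\varepsilon(D^2)_{\{1,\dots,k\}}|_B&=\sum\epsilon(I,J)(-1)^{|s_I|}\,\varepsilon D_ID_J|_B\\
&=\sum\epsilon(I,J)\bigl(F(\{s_I\},s_J)+(-1)^{|s_I|}F(s_I)F(s_J)\bigr).
\end{align*}
Symmetrizing the last term in $I,J$ gives the left side of \eqref{eq:linfty}. Since $D^2$ vanishes on $C$, condition i) is equivalent to $D^2=0$.
\end{proof}

We call $A\ltimes\cM:=(\cA\times_M\cM,D)$ the \emph{semi-direct product}. Its \emph{fibre} is the $Q$-submanifold cut out by $C^{>0}$, namely $(\cM,F_0)$.

\begin{lemma}\label{lem:fib}
A $Q$-morphism $\cN\to\cA$ is isomorphic over $\cA$ to a semi-direct product if and only if it is a fibration.
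\end{lemma}

\begin{proof}
Semi-direct products are clearly fibrations. Conversely, write $\cN=E[1]$ and let $\mu$ be the map of bodies. The linear part $E\to\mu^*A$ is onto, so its kernel $V$ is a vector bundle. A projection $E\to V$ gives a map $\cN\to\cA\times_MV[1]$ over $\cA$. It is the identity on bodies and has invertible linear part, so it is an isomorphism, by induction on the degree of the coordinates. Now apply Prop.~\ref{prop:strict}.
\end{proof}

\begin{defi}
A \emph{morphism of actions} is a $Q$-morphism $\Psi\colon A\ltimes\cM\to A\ltimes\cM'$ over $\cA$. It restricts to a $Q$-morphism $\psi\colon\cM\to\cM'$, and we say that $\Psi$ \emph{extends} $\psi$. A \emph{gauge equivalence} is a morphism extending the identity.
\end{defi}

By Lemma~\ref{lem:fib}, the category of actions is equivalent to the category of fibrations over $\cA$, and we identify the two. There is an exact sequence of complexes
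$$0\to T_x\cM\to T_x(A\ltimes\cM)\to A_{\mu(x)}[1]\to0.$$
The five lemma therefore gives
\begin{equation}\label{eq:five}
\Psi\text{ is \'etale at }x\iff\psi\text{ is \'etale at }x.
\end{equation}

\section{The main theorem}\label{sec:main}

We first describe two ways of changing the body of a $Q$-manifold, and then construct the path space. The theorem is stated at the end of the section.

\subsection{Part I of the proof: thickenings and transversals}

Every $Q$-manifold has an anchor morphism $\cN\to T[1]|\cN|$, given by $df\mapsto Qf$. Let $W\to|\cN|$ be a graded vector bundle in degrees $\le0$. We view it as an N-manifold whose body is the total space of $W_0$, and define the $Q$-manifold
$$\cN\langle W\rangle:=\cN\times_{T[1]|\cN|}T[1]W.$$
Its local coordinates are those of $\cN$, linear fibre coordinates $y^a$ on $W$, and the functions $Qy^a$. The projection $\pi\colon\cN\langle W\rangle\to\cN$ and the zero section $j\colon\cN\to\cN\langle W\rangle$ are $Q$-morphisms. The construction commutes with pull-back along $Q$-morphisms.

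\begin{lemma}\label{lem:thick}
Let $U\subset W_0$ be a fibrewise star-shaped open neighbourhood of the zero section. Then $j\colon\cN\to\cN\langle W\rangle|_U$ is \'etale. It is also a deformation retract: $\pi j=\id$, and $j\pi$ is homotopic to the identity by a homotopy that is constant on $\cN$.
\end{lemma}

\begin{proof}
The cokernel of the injection $T_xj$ is dual to the span of the $y^a$ and $Qy^a$, which is acyclic. Choose a smooth $\beta\colon\RR\to[0,1]$ with $\beta(0)=0$ and $\beta(1)=1$. The homotopy fixes $C(\cN)$ and sends $y^a\mapsto\beta(\tau)y^a$ and $Qy^a\mapsto Q(\beta(\tau)y^a)$. This does not depend on the frame of $W$.
\end{proof}

A \emph{transversal} of a $Q$-manifold $\cX$ is a closed embedding $i\colon N\to|\cX|$ transverse to the anchor. Equivalently, $T_xN\to H^0(T_x\cX)$ is onto for all $x\in N$.

\begin{lemma}\label{lem:trans}
For a transversal $i$, the fibre product $i^!\cX:=T[1]N\times_{T[1]|\cX|}\cX$ is a $Q$-manifold with body $N$, and its inclusion in $\cX$ is \'etale. A $Q$-morphism into $\cX$ whose map of bodies has values in $N$ factors uniquely through $i^!\cX$.
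\end{lemma}

\begin{proof}
Let $z^a$ be independent local defining functions for $N$. By transversality, the $z^a$ and $Qz^a$ are part of a coordinate system near $N$. They generate the $Q$-invariant ideal defining $i^!\cX$, and they span an acyclic complex. A $Q$-morphism that annihilates the $z^a$ also annihilates the $Qz^a$.
\end{proof}

\subsection{Part II of the proof: a finite-dimensional path space}

Consider $\cA\langle A\rangle$. A local frame of $A$ gives coordinates
$$x^i,\quad\xi^a,\quad y^a,\quad Qy^a,\qquad\text{with }|y^a|=|\xi^a|-1,$$
where $x^i,\xi^a$ are the coordinates of $\cA$. One can think of $y$ as the initial velocity of a short path and of $\pi$ as its starting point. The next proposition constructs the end point.

\begin{prop}\label{prop:path}
There are a fibrewise star-shaped open neighbourhood $U\subset A_0$ of the zero section and a $Q$-morphism
$$t\colon\cP:=\cA\langle A\rangle|_U\to\cA$$
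such that:
\begin{enumerate}[a)]
\item $t\circ j=\id$;
\item for every $u\in U$, the restriction of $T_ut$ to $\ker T_u\pi$ is onto in negative degrees.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cO$ be the sheaf of functions on $\cA\langle A\rangle$, and $\cI$ the ideal of the zero section. It is locally generated by the $y^a$ and $Qy^a$, and $Q\cI\subset\cI$.

Over a chart of $M$ trivializing $A$, take the degree $-1$ vector field $v=\sum_ay^a\,\partial/\partial\xi^a$ in the coordinates above. It satisfies
\begin{equation}\label{eq:spray}
v(\xi^a)=y^a,\qquad v(\cO)\subset\cI,\qquad v(\cI)\subset\cI^2.
\end{equation}
These conditions do not depend on the frame, because $v$ is $R$-linear and $\xi,y$ transform by the same matrices. They are also preserved by partitions of unity on $M$. Hence there is a global degree $-1$ vector field $v$ satisfying \eqref{eq:spray}.

Put $Z=[Q,v]$. This vector field has degree $0$, and
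\begin{equation}\label{eq:Z}
[Q,Z]=0,\qquad Z(\cO)\subset\cI,\qquad Z(\cI)\subset\cI^2.
\end{equation}
The functions of any fixed degree are the sections of a vector bundle over $A_0$, and $Z$ acts on them as a covariant differential operator. So $Z$ has a flow $\Phi_\tau$, defined wherever the flow of the underlying vector field on $A_0$ is defined. By \eqref{eq:Z}, $\Phi_\tau$ preserves $Q$, and the underlying vector field vanishes on $M$. Thus $\Phi_1$ is defined over an open neighbourhood of $M$ in $A_0$. We set
$$t=\pi\circ\Phi_1.$$
Since $j^*Z=0$, we have $\Phi_\tau j=j$. This proves a).

Let $x\in M$. By \eqref{eq:Z}, $Z$ induces an endomorphism of $\m_x/\m_x^2$ whose square is zero. Hence $\Phi_1^*$ acts there as $1+Z$. Let $\sum_b\lambda^a_b\xi^b$ be the linear part of $Q_A\xi^a$, so that $\lambda$ is the matrix of $l_1$ up to signs. Since $Z\xi^a=Qy^a+v(Q_A\xi^a)$, we get
\begin{equation}\label{eq:lin}
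t^*\xi^a\equiv\xi^a+Qy^a+\sum_b\lambda^a_b\,y^b\pmod{\m_x^2}.
\end{equation}
So $T_xt$ sends $\partial/\partial(Qy^a)\in\ker T_x\pi$ to $\partial/\partial\xi^a$, and b) holds at $x$. The spaces $\ker T_u\pi$ form a vector bundle, so b) is an open condition on $u$. Take for $U$ a bundle of open balls whose radius is a sufficiently small positive function on $M$.
\end{proof}

\subsection{Statement and conclusion of the proof}

Fix a manifold $N$. We compare two categories with weak equivalences.
\begin{itemize}
\item An object of $\mathsf{Act}_N(A)$ is an action of $A$ on some $\cM$, along some map, together with a transversal $i\colon N\to|\cM|$ of $A\ltimes\cM$. The arrows are the morphisms of actions that commute with $i$. An arrow is a weak equivalence if its restriction $\cM\to\cM'$ is \'etale at the points of $N$.
\item An object of $\mathsf{Mor}_N(A)$ is any $Q$-morphism $\cN\to\cA$ with $|\cN|=N$. The arrows are the $Q$-morphisms over $\cA$ covering $\id_N$. The weak equivalences are the quasi-isomorphisms.
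\end{itemize}

\begin{fthm}\label{thm:main}
Let $A\to M$ be a Lie $n$-algebroid.
\begin{enumerate}[a)]
\item Every $Q$-morphism $\phi\colon\cN\to A[1]$ factors, functorially in $\cN$, as
$$\cN\xrightarrow{\ j\ }A\ltimes\cM_\phi\longrightarrow A[1],$$
with $j$ a deformation retract. If $\phi$ covers $f$, then $|\cM_\phi|$ is open in $f^*A_0$, and $\deg\cM_\phi\le\max(\deg\cN,n-1)$.
\item For every manifold $N$, the functor
$$\mathsf{Act}_N(A)\to\mathsf{Mor}_N(A),\qquad(\cM,i)\mapsto i^!(A\ltimes\cM),$$
induces a bijection on weak equivalence classes. It induces an equivalence of the localizations at the weak equivalences, both as categories and as $\infty$-categories.
\item The conclusions of b) also hold for the semi-direct product functor from all actions of $A$ to all $Q$-manifolds over $A[1]$, if the weak equivalences are taken to be the morphisms that are homotopy equivalences of total spaces.
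\end{enumerate}
\end{fthm}

\begin{proof}
a) With $\cP$ and $t$ as in Prop.~\ref{prop:path}, put
$$\widehat\cN:=\cN\times_{\phi,\cA,\pi}\cP=\cN\langle f^*A\rangle|_{f^*U}.$$
We regard it as a $Q$-manifold over $\cA$ by means of $t$. This is functorial in $\cN$. The zero section $j\colon\cN\to\widehat\cN$ is natural, and it is a morphism over $\cA$ by Prop.~\ref{prop:path}~a). It is \'etale and a deformation retract by Lemma~\ref{lem:thick}.

The tangent complex of $\widehat\cN$ at a point $(x,u)$ contains $0\oplus\ker T_u\pi$. So $\widehat\cN\to\cA$ is a fibration by Prop.~\ref{prop:path}~b), and $\widehat\cN\cong A\ltimes\cM_\phi$ by Lemma~\ref{lem:fib}. If $\cN=E[1]$, the fibre $\cM_\phi$ has $\rk E_{1-k}+\rk A_{-k}$ coordinates of degree $k\ge1$. This gives the bound on the degree.

For b) and c), recall that a natural transformation whose components are weak equivalences becomes invertible in either localization. It therefore suffices to give functors in both directions that preserve weak equivalences, and to join both composites to the identity by such transformations.

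b) Put $S(\cX,i)=i^!\cX$ for a fibration $\cX$ with transversal $i$, and $P(\cN)=(\widehat\cN,j)$. The zero section is a transversal because $j$ is \'etale. The natural maps $i^!\cX\to\cX$ and $j$ are \'etale, so by \eqref{eq:five} both functors preserve weak equivalences.

By Lemma~\ref{lem:trans}, $j$ factors through a natural map $\cN\to SP(\cN)$. It covers $\id_N$, and it is \'etale because $j$ and $SP(\cN)\to\widehat\cN$ are. In the other direction there are natural morphisms of fibrations
$$PS(\cX,i)=\widehat{i^!\cX}\longrightarrow\widehat\cX\xleftarrow{\ j\ }\cX.$$
We equip $\widehat\cX$ with $j\circ i$, which is a transversal since $j$ is \'etale. Both morphisms respect the transversals. The second is \'etale. The first is \'etale along $N$, by the naturality of $j$ and Lemma~\ref{lem:trans}. By \eqref{eq:five}, both are weak equivalences.

c) The map $j$ is a natural homotopy equivalence, so $\cN\mapsto\widehat\cN$ preserves homotopy equivalences. Both composites of this functor with the inclusion of the fibrations are joined to the identity by $j$.
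\end{proof}

\section{The classification theorem}\label{sec:class}

A \emph{$Q$-manifold over $M$} is a $Q$-manifold $\cM$ with a map $\mu\colon|\cM|\to M$ such that $Q_\cM\mu^*=0$. In this section, actions on $\cM$ are along $\mu$ and are compatible with $Q_\cM$, meaning that $F_0=Q_\cM$. We write $\cG(A,\cM)$ for the set of their gauge classes.

Morphisms between fibres are understood to be over $M$. Since any homotopy into $M$ is constant, homotopies and homotopy inverses of such morphisms are automatically over $M$.

\subsection{Part I of the proof: corrections order by order}

We filter the functions on $\cA\times_M\cM$ by $\cF^p=C^{\ge p}\otimes_RC(\cM)$. The filtration is finite in each degree. In particular, gauge equivalences are invertible.

For a $Q$-morphism $k\colon\cM\to\cM'$, let $\vX(k)$ be the complex of derivations $C(\cM')\to C(\cM)$ along $k^*$, with differential $\delta u=Qu-(-1)^{|u|}uQ$. For $\psi\colon\cM'\to\cM''$ there are chain maps
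$$\vX(k)\xrightarrow{\ \psi_*\ }\vX(\psi k)\xleftarrow{\ k^*\ }\vX(\psi),\qquad\psi_*u=u\circ\psi^*,\quad k^*w=k^*\circ w.$$
All these maps are $R$-linear. For $p\ge1$ put
$$\fD_p(k)=C^p\otimes_R\vX(k),\qquad\fD_p(\cM)=\fD_p(\id_\cM),$$
graded by total degree. The module $C^p$ is finitely generated and projective. Hence $\fD_p(k)$ is the complex of derivations $C(\cM')\to\cF^p/\cF^{p+1}$ along $k^*$, and
\begin{equation}\label{eq:coh}
H^l(\fD_p(k))=C^p\otimes_RH^{l-p}(\vX(k)).
\end{equation}

A \emph{lift of $k$} is a map of N-manifolds $K\colon\cA\times_M\cM\to\cA\times_M\cM'$ over $\cA$ that restricts to $k$. An example is $\id\times k$. A \emph{lift of $Q_\cM$} is a degree one vector field $D$ on $\cA\times_M\cM$ that projects to $Q_A$ and restricts to $Q_\cM$.

Two lifts of $k$ that agree modulo $\cF^p$ differ, modulo $\cF^{p+1}$, by an element $u\in\fD_p(k)$ of degree $0$. Every such $u$ occurs. Indeed, $u$ annihilates $C^\infty(|\cM'|)$ by degree. After writing $\cM'=V[1]$, we may therefore add $u$ to $K^*$ on the generators $\Gamma(V[1]^*)$. We call the resulting lift $K+u$. Likewise, if $p\ge2$, an element $Y\in\fD_p(\cM)$ of degree $1$ annihilates $R$. It extends $C$-linearly and gives a new lift $D+Y$.

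Let $D,D',K$ be lifts of $Q_\cM,Q_{\cM'},k$. The errors $D^2$ and $e(K)=DK^*-K^*D'$ are derivations that vanish on $C$. When they have values in $\cF^p$, they define elements
$$r_p(D)\in\fD_p(\cM)\ \text{ of degree }2,\qquad e_p(K)\in\fD_p(k)\ \text{ of degree }1.$$
These elements vanish exactly when the errors have values in $\cF^{p+1}$.

\begin{lemma}\label{lem:rules}
Suppose that $D^2$, $D'^2$ and $e(K)$ have values in $\cF^p$.
\begin{enumerate}[a)]
\item $\delta r_p(D)=0$ and $\delta e_p(K)=k_*r_p(D)-k^*r_p(D')$.
\item $e_p(K+u)=e_p(K)+\delta u$.
\item Let $p\geq2$. Replacing $D$ by $D+Y$ adds $\delta Y$ to $r_p(D)$ and $k_*Y$ to $e_p(K)$. Replacing $D'$ by $D'+Y'$ adds $\delta Y'$ to $r_p(D')$ and $-k^*Y'$ to $e_p(K)$.
\item If $\Psi$ lifts $\psi$ and $e(\Psi)$ has values in $\cF^p$, then $e_p(\Psi K)=\psi_*e_p(K)+k^*e_p(\Psi)$. Moreover $(\Psi+w)(K+u)\equiv\Psi K+\psi_*u+k^*w$ modulo $\cF^{p+1}$.
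\end{enumerate}
\end{lemma}

\begin{proof}
A $C$-linear map with values in $\cF^p$ sends $\cF^1$ into $\cF^{p+1}$. On $\cF^p/\cF^{p+1}$, the maps $D$ and $K^*$ induce $1\otimes Q_\cM$ and $1\otimes k^*$. With these two facts, a) is the reduction modulo $\cF^{p+1}$ of
$$[D,D^2]=0,\qquad De(K)+e(K)D'=D^2K^*-K^*D'^2.$$
The first formula in d) is the reduction of $e(\Psi K)=e(K)\Psi^*+K^*e(\Psi)$. The other formulas follow by expanding and reducing in the same way.
\end{proof}

For large $p$, the complexes $\fD_p$ vanish in degrees $\le2$. All inductions below therefore stop after finitely many steps.

\subsection{Part II of the proof: extending morphisms and actions}

\begin{prop}\label{prop:lift}
Let $\cL,\cM,\cM'$ carry actions of $A$. Let $G\colon A\ltimes\cL\to A\ltimes\cM'$ be a morphism of actions, and $h\colon\cL\times T[1]\RR\to\cM'$ a homotopy starting at the restriction of $G$.
\begin{enumerate}[a)]
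\item $h$ extends to a homotopy $H$ over $\cA$ with $H_0=G$.
\end{enumerate}
Suppose further that $h_1=\psi k$, for $Q$-morphisms $k\colon\cL\to\cM$ and $\psi\colon\cM\to\cM'$.
\begin{enumerate}[a),start=2]
\item If $\psi$ is \'etale and extends to a morphism $\Psi$, then $k$ extends to a morphism $K$, and one can arrange $H_1=\Psi K$.
\item If $k$ extends to a morphism $K$ and $k^*\colon\vX(\psi)\to\vX(\psi k)$ is bijective on $H^{\le0}$, then $\psi$ extends to a morphism $\Psi$, and one can arrange $H_1=\Psi K$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $(A\ltimes\cL)\times T[1]\RR$ is a semi-direct product with fibre $\cL\times T[1]\RR$. By Cor.~\ref{cor:app}~b), the map $(\ev_0,\ev_1)$ on $\fD_p(h)$ is onto, and $\ker\ev_0$ is acyclic.

b) Suppose that $K,H$ are lifts of $k,h$ with
\begin{equation}\label{eq:ind}
e(K)\equiv0,\quad e(H)\equiv0,\quad H_0\equiv G,\quad H_1\equiv\Psi K\pmod{\cF^p}.
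\end{equation}
For $p=1$ any lifts will do. Since $(\ev_0,\ev_1)$ is onto, we can correct $H$ so that the last two congruences hold modulo $\cF^{p+1}$. By Lemma~\ref{lem:rules}, $(e_p(K),e_p(H))$ is then a degree one cocycle in the kernel of the surjective chain map
\begin{equation}\label{eq:kernel}
\fD_p(k)\oplus\ker\ev_0\to\fD_p(\psi k),\qquad(u,w)\mapsto\psi_*u-\ev_1w.
\end{equation}
This map is a quasi-isomorphism, by Cor.~\ref{cor:app}~a) and \eqref{eq:coh}. So the cocycle equals $\delta(u,w)$ for some $(u,w)$ in the kernel. The lifts $K-u$ and $H-w$ satisfy \eqref{eq:ind} modulo $\cF^{p+1}$.

c) Run the same induction with $K$ fixed and a lift $\Psi$ as the unknown. In \eqref{eq:kernel}, $\fD_p(k)$ and $\psi_*$ are replaced by $\fD_p(\psi)$ and $k^*$. By \eqref{eq:coh}, the new map is bijective on $H^0$ and $H^1$. Hence its kernel has $H^1=0$, which is all that was used.

a) Drop $K$ and the condition on $H_1$. The cocycle $e_p(H)$ then lies in the acyclic complex $\ker\ev_0$.
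\end{proof}

A \emph{fibre homotopy equivalence} is a morphism of actions that is invertible up to homotopies over $\cA$. The next corollary gives analogues of the theorems of Dold and Whitehead. For the second, compare \cite{PS}.

\begin{cor}\label{cor:dold}
\leavevmode
\begin{enumerate}[a)]
\item A morphism of actions that extends a homotopy equivalence is a fibre homotopy equivalence.
\item A quasi-isomorphism of $Q$-manifolds is a homotopy equivalence, with homotopies that are constant on the bodies.
\end{enumerate}
\end{cor}

\begin{proof}
In each case we find a right homotopy inverse that satisfies the same hypothesis. That inverse then has a right homotopy inverse of its own, so it is a two-sided inverse.

a) Let $\Psi$ extend $\psi$, and let $h$ be a homotopy from the identity to $\psi k$, where $k$ is a homotopy inverse of $\psi$. The map $\psi$ is \'etale by Cor.~\ref{cor:app}~c). Prop.~\ref{prop:lift}~b) with $G=\id$ gives $K$ extending $k$, with $\Psi K\simeq\id$ over $\cA$.

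b) Let $\alpha\colon\cX\to\cY$ be a quasi-isomorphism, and identify both bodies with $N$. We apply Prop.~\ref{prop:lift}~b) with $\cY$ in the role of $\cA$. Take $\Psi=\id\times\alpha\colon\cY\times\cX\to\cY\times\cY$, and let $G\colon\cY\to\cY\times\cY$ be the diagonal. Let $k\colon N\to N\times\cX$ be the diagonal of the body, and let $h$ be constant. The second component $\chi\colon\cY\to\cX$ of $K$ covers $\id_N$, and $\alpha\chi\simeq\id$ by a homotopy constant on $N$. By Cor.~\ref{cor:app}~c), $\alpha\chi$ is \'etale, and hence so is $\chi$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $\psi\colon\cM\to\cM'$ be a morphism of $Q$-manifolds over $M$.
\begin{enumerate}[a)]
\item Suppose that $\psi$ is \'etale. For every action on $\cM'$ there is an action on $\cM$ such that $\psi$ extends to a morphism.
\item Suppose that $\psi$ is onto on bodies and that $\psi^*\colon\vX(\cM')\to\vX(\psi)$ is bijective on $H^{\le0}$. For every action on $\cM$ there is an action on $\cM'$ such that $\psi$ extends to a morphism.
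\end{enumerate}
\end{prop}

\begin{proof}
a) Let $D'$ be the given homological vector field. Since $\mu$ need not be a submersion, we must first show that $Q_\cM$ has a lift at all.

On $C(\cM')$, write $D'=Q_{\cM'}+X'$ modulo $\cF^2$, with $X'\in\fD_1(\cM')$. Then $\delta X'=r_1(D')=0$. By Cor.~\ref{cor:app}~a), $\psi_*$ is a quasi-isomorphism. So there are a cocycle $X\in\fD_1(\cM)$ and a degree zero element $u\in\fD_1(\psi)$ with
\begin{equation}\label{eq:first}
\psi_*X-\psi^*X'=\delta u.
\end{equation}
Evaluate this on $\mu'^*f$, for $f\in R$. Both $u$ and $Q_{\cM'}$ annihilate this function, so $X(\mu^*f)=Q_Af\otimes1$. Hence $Q_A$ and $Q_\cM+X$ combine into a lift $D$, and $r_1(D)=\delta X=0$. The left side of \eqref{eq:first} is $e_1(\id\times\psi)$. Thus $\Psi=(\id\times\psi)-u$ has $e_1(\Psi)=0$.

Now let $p\ge2$, and suppose that $D^2$ and $e(\Psi)$ have values in $\cF^p$. By Lemma~\ref{lem:rules}, $r_p(D)$ is a cocycle and $\psi_*r_p(D)$ is exact. So $r_p(D)=\delta Y$, and after replacing $D$ by $D-Y$ we have $r_p(D)=0$. Now $e_p(\Psi)$ is a cocycle, so it equals $\psi_*\widetilde Y+\delta w$ with $\delta\widetilde Y=0$. Replacing $(D,\Psi)$ by $(D-\widetilde Y,\Psi-w)$ puts both errors in $\cF^{p+1}$.

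b) Now $D$ and its first order term $X$ are given, and we solve \eqref{eq:first} for $u$ and a cocycle $X'$. The map $\psi^*$ is injective on $C^\infty(|\cM'|)$, so the same evaluation gives $X'(\mu'^*f)=Q_Af\otimes1$. This defines a lift $D'$ and starts the induction. For $p\ge2$ we correct $D'$ instead of $D$, using $-\psi^*$ in place of $\psi_*$. By \eqref{eq:coh}, this requires $\psi^*$ to be injective on $H^{2-p}$ and onto on $H^{1-p}$, which holds by hypothesis.
\end{proof}

\subsection{Statements and conclusion of the proof}

An \emph{$\cM$-fibration} is a fibration $\cN\to\cA$ together with a homotopy equivalence $\psi$ over $M$ from $\cM$ to its fibre. The body of $\cN$ may differ from that of $\cM$. We call $(\cN,\psi)$ and $(\cN',\psi')$ \emph{equivalent} if there is a fibre homotopy equivalence $\cN\to\cN'$ whose restriction $\theta$ to the fibres satisfies $\theta\psi\simeq\psi'$.

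\begin{fthm}\label{thm:class}
Let $A\to M$ be a Lie $n$-algebroid and $\cM$ a $Q$-manifold over $M$. Sending an action to $(A\ltimes\cM,\id)$ gives a bijection between
\begin{enumerate}
\item the set $\cG(A,\cM)$ of gauge classes of actions;
\item the equivalence classes of $\cM$-fibrations over $A[1]$.
\end{enumerate}
\end{fthm}

\begin{proof}
The map is well defined because gauge equivalences are isomorphisms.

Let $(\cN,\psi)$ be an $\cM$-fibration. By Lemma~\ref{lem:fib}, $\cN$ is a semi-direct product, and $\psi$ is \'etale by Cor.~\ref{cor:app}~c). Prop.~\ref{prop:transfer}~a) gives an action on $\cM$ and a morphism $A\ltimes\cM\to\cN$ extending $\psi$. This is a fibre homotopy equivalence by Cor.~\ref{cor:dold}~a). So the map is onto.

If two actions give equivalent $\cM$-fibrations, then some morphism between them extends a map homotopic to $\id_\cM$. By Prop.~\ref{prop:lift}~a), $\id_\cM$ extends as well. So the map is injective.
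\end{proof}

For a surjective submersion $q\colon N\to|\cM'|$, put $q^!\cM'=T[1]N\times_{T[1]|\cM'|}\cM'$. A manifold is \emph{homologically $m$-connected} if it is connected and has no de Rham cohomology in degrees $1,\dots,m$.

\begin{thm}\label{thm:inv}
Let $A\to M$ be a Lie $n$-algebroid.
\begin{enumerate}[a)]
\item An \'etale morphism $\psi\colon\cM\to\cM'$ over $M$ induces a map
$$\psi^\sharp\colon\cG(A,\cM')\to\cG(A,\cM),$$
with $\psi^\sharp[F']=[F]$ if and only if $\psi$ extends to a morphism from $F$ to $F'$. This map is functorial and depends only on the homotopy class of $\psi$.
\item If $\psi$ is a homotopy equivalence, for instance a quasi-isomorphism, then $\psi^\sharp$ is bijective.
\item Let $m=\deg\cM'$, and let $q$ be a surjective submersion onto $|\cM'|$ with homologically $m$-connected fibres. Then the projection $\psi\colon q^!\cM'\to\cM'$ is \'etale and $\psi^\sharp$ is bijective.
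\item Pull-back along a quasi-isomorphism $A'[1]\to A[1]$ covering $\id_M$ is a bijection $\cG(A,\cM)\to\cG(A',\cM)$.
\end{enumerate}
\end{thm}

\begin{proof}
a) Given $F'$, an action $F$ exists by Prop.~\ref{prop:transfer}~a). Any two choices are gauge equivalent, by Prop.~\ref{prop:lift}~b) with $k=\id$ and $h$ constant. Composing morphisms shows that $[F]$ depends only on $[F']$, and gives functoriality. Homotopy invariance is Prop.~\ref{prop:lift}~a).

b) This follows from a) and Cor.~\ref{cor:dold}~b).

c) Put $\cM=q^!\cM'$. Its coordinates are those of $\cM'$, fibre coordinates $z$ for $q$, and the $Qz$. So $\psi$ is \'etale.

We use Crainic's theorem \cite[Thm.~2]{Cr} for the zero Lie algebroid. It says that, for a vector bundle $W\to|\cM'|$, the inclusion of $\Gamma(W)$ in the fibrewise de Rham complex $\Omega(\ker dq;q^*W)$ is bijective on cohomology in degrees $\le m$.

The vector fields of degree $l$ on $\cM'$ are the sections of a vector bundle $W^l$, and $W^l=0$ for $l<-m$. Filter $\vX(\cM')$ by the subcomplexes $\vX_{\ge l}(\cM')$. Filter $\vX(\psi)$ by the $C(\cM)$-submodules generated by their images, which are also subcomplexes. Both filtrations are finite in each degree. In the coordinates above, the $l$-th graded piece of $\psi^*$ is
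$$\Gamma(W^l)\to\Omega(\ker dq;q^*W^l),$$
shifted so as to start in degree $l$. Its cone has cohomology only in degrees $\ge l+m+1\ge1$. So the cone of $\psi^*$ has $H^{\le0}=0$, and $\psi^*$ is bijective on $H^{\le0}$.

Now $\psi^\sharp$ is onto by Prop.~\ref{prop:transfer}~b). For injectivity, suppose that $\psi$ extends to morphisms $K\colon F\to F_1'$ and $G\colon F\to F_2'$. Apply Prop.~\ref{prop:lift}~c) to the factorization $\psi=\id\circ\psi$ and the constant homotopy. It gives a gauge equivalence $F_1'\to F_2'$.

d) By Cor.~\ref{cor:dold}~b), it suffices to prove the following for any two Lie $n$-algebroids over $M$: if $H\colon A'[1]\times T[1]\RR\to A[1]$ restricts on $M$ to the constant homotopy of $\id_M$, then $H_0$ and $H_1$ pull an action back to gauge equivalent actions.

Pulling back $A\ltimes\cM$ along $H$ gives a homological vector field $D$ on $(A'[1]\times_M\cM)\times T[1]\RR$. It restricts to $Q_\cM+d$ on $\cM\times T[1]\RR$. The degree zero vector field $[D,\partial/\partial(d\tau)]$ commutes with $D$, annihilates $C(A'[1])$, sends $\tau$ to $1$, and restricts to $\partial/\partial\tau$ on $\cM\times T[1]\RR$. It is therefore complete. Its time one flow maps the slice $\{\tau=0,\,d\tau=0\}$ to the slice $\{\tau=1,\,d\tau=0\}$ by a gauge equivalence.
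\end{proof}

\part{Examples and applications}

In \S\ref{sec:ex} we work out the constructions in familiar cases. In \S\ref{sec:sharp} we prove the three optimality statements of the Introduction.

\section{Lie algebra morphisms, cocycles and Courant algebroids}\label{sec:ex}

\begin{ex}[Lie algebra morphisms]
Let $A=\g$ be a Lie algebra, so that $Q\xi=-\frac12[\xi,\xi]$. In Prop.~\ref{prop:path} we have $Zy=0$ and $Z\xi=Qy-[y,\xi]$. Hence
$$t^*\xi=e^{-\ad_y}\xi+\frac{1-e^{-\ad_y}}{\ad_y}\,Qy,$$
which is the gauge transform of $\xi$ by $\exp y$. For a morphism $\phi\colon\h\to\g$, the fibre $\cM_\phi$ is the transformation Lie algebroid of $\h$ acting by left translations on a neighbourhood of $1\in G$. The Lie algebra $\g$ acts on it by right translations. If $\phi$ is injective, $\cM_\phi$ is the foliation whose local leaf space is $G/H$.
\end{ex}

\begin{ex}[Cocycles]
Let $\cA=\RR[k]$ with $k\ge2$. A morphism $\cN\to\cA$ is a cocycle $\eta\in C(\cN)$ of degree $k$. Here $t^*\xi=\xi+Qy$, so
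$$\cM_\eta=\bigl(\cN\times\RR[k-1],\ Q_\cN-\eta\,\partial_y\bigr),$$
and $A$ acts by translations in $y$. For $\cN=T[1]X$ these are \v{S}evera's principal bundles \cite{Sev}.
\end{ex}

\begin{ex}[Exact Courant algebroids]
In \cite[\S9.1]{BZ}, a closed $3$-form and a connection give an action of $TM$ on $\cM=T^*[1]M\oplus T^*[2]M$, where $Q_\cM$ is given by the identity of $T^*M$. The projection $\cM\to M$ is a quasi-isomorphism, and $TM$ has only one action on $M$ along the identity. By Thm.~\ref{thm:inv}~b), all actions of $TM$ on $\cM$ compatible with $Q_\cM$ are gauge equivalent. In particular, the gauge class does not detect the \v{S}evera class.
\end{ex}

\section{Optimality of the theorems}\label{sec:sharp}

\subsection{The size of the body}
Let $\phi\colon E[1]\to A[1]$ cover $f\colon N\to M$, with linear part $\phi_1$. For $x\in N$ put
$$c(x)=\dim\ A_{0,f(x)}\big/\bigl(\phi_1E_{0,x}+l_1A_{-1,f(x)}\bigr).$$

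\begin{prop}
If $(\cM,i)$ corresponds to $\phi$ under Thm.~\ref{thm:main}~b), then $N$ has codimension at least $c(x)$ in $|\cM|$ at $x$. One can choose $|\cM|=N$ if and only if $c\equiv0$.
\end{prop}

Taking $f=\id_M$, the semi-direct products of \cite{BZ} are, up to quasi-isomorphism, exactly the morphisms with $c\equiv0$. At the other extreme, for the zero section of a Lie algebroid one has $c=\rk A$. So the dimension of the body in Thm.~\ref{thm:main}~a) cannot be lowered in general.

\begin{proof}
The number $c(x)$ is the corank of $H^0(E_x)\to H^0(A_{f(x)})$. By the five lemma, a quasi-isomorphism covering $\id_N$ induces quasi-isomorphisms of the complexes $(E_x,l_1)$. So it preserves $c$.

The degree $-1$ part of $T_x(A\ltimes\cM)$ maps onto $A_{0,f(x)}$. Restriction to $N$ replaces it by a subspace whose codimension is that of $N$. This proves the bound and the ``only if'' statement.

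Conversely, for $\cN=E[1]$, the restriction of $\widehat\cN$ to $N$ is $\cN\langle f^*A_{<0}\rangle$, and it is quasi-isomorphic to $\cN$ over $\cA$. By \eqref{eq:lin}, its tangent maps to $\cA$ are onto in degrees $\le-2$, and have image $\phi_1E_0+l_1A_{-1}$ in degree $-1$. So it is a fibration when $c\equiv0$.
\end{proof}

\subsection{Completeness}
The actions in Thm.~\ref{thm:main} live on a neighbourhood of a zero section. Already for the morphism $0\to\mathfrak{su}(2)$, no complete action can take their place in part a).

\begin{prop}
Let $\g=\mathfrak{su}(2)$ act on $\cM$, and suppose that $\g\ltimes\cM$ is homotopy equivalent to a point. Then the vector fields $F_1(a)$, $a\in\g$, are not all complete on $|\cM|$.
\end{prop}

\begin{proof}
The body $X=|\cM|$ is contractible. Write $\g\ltimes\cM=E[1]$. Its tangent complexes are acyclic by Cor.~\ref{cor:app}~c), so $\rho\colon E_0\to TX$ is onto with kernel $l_1E_{-1}$. The projection $E_0\to\g$ therefore equals $\alpha\circ\rho$ for some $\alpha\in\Omega^1(X,\g)$, and $\alpha(F_1(a))=a$. The anchor gives an injective morphism of differential algebras $\Omega(X)\to C(E[1])$ sending $\alpha$ to $\xi$. So $\alpha$ is flat, and it is the pull-back of the Maurer--Cartan form by a map $\gamma\colon X\to SU(2)$.

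Each $F_1(a)$ is $\gamma$-related to the left-invariant vector field of $a$. If all were complete, their time one flows would trivialize $\gamma$ over exponential neighbourhoods. Then $\gamma$ would be a fibre bundle with contractible total space, and its fibre would be a manifold weakly equivalent to the loop space of $S^3$. This is impossible, since that loop space has homology in every even degree.
\end{proof}

\subsection{Connectivity}
In Thm.~\ref{thm:inv}~c), homologically $(m-1)$-connected fibres do not suffice for any $m\ge1$.

\begin{ex}
Let $A=\RR$, with coordinate $\xi$ on $A[1]$. Let $\cM'=\RR[m]$, with coordinate $r$, and let $q$ be the map from $S^m$ to a point. A volume form $\omega$ defines the action
$$D=d+\xi\,\omega\,\partial_r\qquad\text{on}\qquad q^!\cM'=T[1]S^m\times\RR[m].$$
Every action on $\cM'$ has $D'r=\kappa\,\xi r$ with $\kappa\in\RR$. Every lift of the projection has $\Psi^*r=r+\xi\beta$ with $\beta\in\Omega^{m-1}(S^m)$. The equation $D\Psi^*r=\Psi^*D'r$ reads $\omega-d\beta=\kappa r$, which has no solution. So $\psi^\sharp$ is not onto.
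\end{ex}

\appendix
\section{Background on dg vector bundles}

A \emph{dg vector bundle} on a $Q$-manifold $\cL$ is the module $\cV$ of sections of a graded vector bundle of finite rank over $\cL$, with a differential $\delta$ compatible with $Q$. The quotient $\cV/C^{>0}(\cL)\cV$ consists of the sections of a bounded complex of vector bundles $W\to|\cL|$. We call the complexes $W_x$ the \emph{fibres} of $\cV$. As a module, $\cV\cong C(\cL)\otimes_{C^\infty(|\cL|)}\Gamma(W)$ \cite[Thm.~2.1]{Mehta}. For example, if $k\colon\cL\to\cM$ is a $Q$-morphism, then $\vX(k)$ is a dg vector bundle with fibres $T_{k(x)}\cM$.

Part a) of the next lemma is standard. For Lie algebroids, compare part b) with \cite[Thm.~B]{BF}.

\begin{lemma}\label{lem:dgvb}
\leavevmode
\begin{enumerate}[a)]
\item A dg vector bundle with acyclic fibres is acyclic.
\item A dg vector bundle on $\cL\times T[1]\RR$ is isomorphic to the pull-back of its restriction to $\cL\times\{0\}$.
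\end{enumerate}
\end{lemma}

\begin{proof}
a) A bounded exact complex of vector bundles has a contraction. Extend it $C(\cL)$-linearly to an operator $\sigma$ on $\cV$. Then $[\delta,\sigma]=1+\nu$, where $\nu$ is $C(\cL)$-linear with values in $C^{>0}(\cL)\cV$. Hence $\nu$ is nilpotent in each degree. So an invertible chain map is null-homotopic, and $\cV$ is acyclic.

b) Trivialize $W$ along $\RR$. The differential then has the form
$$\Delta_\tau+d\tau\,(\partial_\tau+b_\tau),$$
where $b_\tau$ is a $C(\cL)$-linear endomorphism of degree $0$. Such endomorphisms are the sections of a finite rank bundle of algebras over $|\cL|$. So the linear equation $\partial_\tau g=-b_\tau g$, $g_0=1$, has a global invertible solution. Conjugating by $g$ makes $b_\tau=0$, and then $\delta^2=0$ forces $\partial_\tau\Delta_\tau=0$.
\end{proof}

\begin{cor}\label{cor:app}
\leavevmode
\begin{enumerate}[a)]
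\item If $\psi$ is \'etale, then $\psi_*\colon\vX(k)\to\vX(\psi k)$ is a quasi-isomorphism.
\item For a homotopy $h$, the restriction $(\ev_0,\ev_1)\colon\vX(h)\to\vX(h_0)\oplus\vX(h_1)$ is onto, and $\ker\ev_0$ is acyclic.
\item Homotopy equivalences are \'etale.
\end{enumerate}
\end{cor}

\begin{proof}
a) Apply Lemma~\ref{lem:dgvb}~a) to the cone.

b) By Lemma~\ref{lem:dgvb}~b), $\vX(h)$ is a pull-back. Linear interpolation gives surjectivity, and integration from $0$ to $\tau$ contracts $\ker\ev_0$.

c) Let $h$ be a homotopy. The slices $\cL\to\cL\times T[1]\RR$ are \'etale. So $h_\tau$ is \'etale at $x$ exactly when the cone of $h_*\colon\vX(\cL\times T[1]\RR)\to\vX(h)$ has acyclic fibre at $(x,\tau)$. By Lemma~\ref{lem:dgvb}~b), this does not depend on $\tau$. Hence maps homotopic to the identity are \'etale. If $\chi$ is a homotopy inverse of $\psi$, consider the maps induced on cohomology by $T_x\psi$, $T_{\psi(x)}\chi$ and $T_{\chi\psi(x)}\psi$. Both composites of consecutive maps are bijective, so all three maps are.
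\end{proof}

\end{document}
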